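\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage{hyperref}

\newtheorem*{mtheorem}{Main Theorem}
\newtheorem*{mcorollary}{Main Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\mtr}{\mathsf{mtr}}
\newcommand{\ZM}{\mathbb{Z}/M\mathbb{Z}}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\begin{frontmatter}

\title{Counting Minimal Transversals of $\beta$-Acyclic Hypergraphs via $2$-Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergougnoux, Capelli and Kant\'e showed that counting minimal transversals takes polynomial time on $\beta$-acyclic hypergraphs. We give a short, self-contained proof. The required number is a residue of a weighted count of $2$-covers, and we evaluate this count modulo a power of two by eliminating one vertex at a time.
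\end{abstract}

\end{frontmatter}

\section*{Introduction}

A \emph{transversal} of a hypergraph is a set of vertices that meets all its hyperedges. Counting the inclusion-wise minimal transversals is $\#$P-complete already for graphs~\cite{Valiant79}, so efficient algorithms are sought for restricted classes. The \emph{$\beta$-acyclic} hypergraphs form one such class. Eiter and Gottlob~\cite{EG95} showed how to list their minimal transversals efficiently, and Brault-Baron, Capelli and Mengel~\cite{BCM15} showed how to count all their transversals. Bergougnoux, Capelli and Kant\'e then obtained the following two results, the second of which belongs to the study of minimal dominating sets undertaken in~\cite{KU17}.

\begin{mtheorem}[\cite{BCK19}]
There is a polynomial time algorithm that, given a $\beta$-acyclic hypergraph, returns its number of minimal transversals.
\end{mtheorem}

\begin{mcorollary}[\cite{BCK19}]
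There is a polynomial time algorithm that, given a strongly chordal graph, returns its number of minimal dominating sets.
\end{mcorollary}

The proof in~\cite{BCK19} is the only earlier one that we know of. It controls minimality through a series of lemmas on \emph{blocked transversals}. It then refines Capelli's decomposition of $\beta$-acyclic hypergraphs~\cite{Capelli17}, which rests on a lexicographic order of the hyperedges and an analysis of walks, and checks term by term that the recurrences for blocked transversals fit this decomposition.

\paragraph{Our contributions and approach}
We derive the Main Theorem from the definitions with two short lemmas. No decomposition is needed, and minimality is dealt with once, before acyclicity is used.

Label the vertices with $0$, $1$ and $2$ so that the labels in each hyperedge add up to at least $2$, and give the three labels the weights $q^2$, $q$ and $1$, where $q$ is a large power of two. Lemma~\ref{lem:covers} says that, in any hypergraph, the total weight $Z$ of these labellings is congruent modulo $q+1$ to the number of minimal transversals. Lemma~\ref{lem:elim} removes one vertex from the sum that defines $Z$. This step involves divisions. However, a label $2$ alone satisfies every hyperedge through its vertex, and this forces every divisor to be odd. The whole computation can therefore be done modulo a power of two, where no division fails and no number grows.

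The telescoping quotients in Lemma~\ref{lem:elim} are due to Brault-Baron, Capelli and Mengel~\cite{BCM15}, and we reprove what we need. They compute with non-negative rationals, and most of their effort goes into bounding the bit sizes. The parity argument replaces that analysis. It is in the spirit of Strassen's removal of divisions by truncated power series~\cite{Strassen73}, with a large integer in place of the variable as in Kronecker substitution. Lemma~\ref{lem:covers} is an application of inclusion--exclusion; see~\cite{Husfeldt11} for a survey and~\cite{CJZ26} for a recent use of such cancellation in model counting. In related work, an elimination algorithm over general semirings is given in~\cite{ZFOK23}, and minimum $2$-domination in strongly chordal graphs is reduced to $\beta$-acyclic model counting in~\cite{Dual26}. Our contribution is the passage from minimal transversals to these labellings, together with the observation that it makes all divisors invertible.

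Section~\ref{sec:def} fixes the notation. The two lemmas and the algorithm are in Sections~\ref{sec:covers} and~\ref{sec:count}, and Section~\ref{sec:dom} deduces the Main Corollary.

\section{Definitions and notations}\label{sec:def}

We write $\#S$ for the size of a set $S$, and $r \bmod t$ for the least non-negative residue of $r$ modulo $t$. Empty sums are $0$ and empty products are $1$.

\subsection{Hypergraphs}

A \emph{hypergraph} $\cH$ is a finite set of finite sets, its \emph{hyperedges}. We allow both $\cH=\emptyset$ and $\emptyset\in\cH$. Throughout, $V$ is the union of the hyperedges, $n:=\#V$ and $m:=\#\cH$.

Let $x\in U\subseteq V$. We call $x$ a \emph{nest point of $U$} if the sets $e\cap U$ with $x\in e\in\cH$ form a chain under inclusion. The hypergraph is \emph{$\beta$-acyclic} if $V$ can be listed as $x_1,\dots,x_n$ so that each $x_i$ is a nest point of $\{x_i,\dots,x_n\}$.

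\begin{fact}\label{fact:nest}
If $\cH$ is $\beta$-acyclic, then every non-empty $U\subseteq V$ has a nest point.
\end{fact}

\begin{proof}
Take the first $x_i$ that lies in $U$. Then $U\subseteq\{x_i,\dots,x_n\}$, and a chain remains a chain when its members are intersected with $U$.
\end{proof}

\subsection{Transversals}

Let $\tr(\cH)$ be the set of all $T\subseteq V$ that meet every hyperedge, and let $\mtr(\cH)$ be the set of its inclusion-wise minimal members. A vertex $x$ of a transversal $T$ is \emph{redundant} if $T\setminus\{x\}$ is still a transversal, that is, if no hyperedge $e$ satisfies $e\cap T=\{x\}$. We write $R(T)$ for the set of redundant vertices of $T$. Thus $T$ is minimal exactly when $R(T)=\emptyset$.

\section{Weighted $2$-covers}\label{sec:covers}

In this section $\cH$ is an arbitrary hypergraph. A \emph{labelling} of $U\subseteq V$ is a map $a\colon U\to\{0,1,2\}$, and for $S\subseteq U$ we put $a(S):=\sum_{x\in S}a(x)$. A \emph{$2$-cover} is a labelling $a$ of $V$ with $a(e)\geq 2$ for all $e\in\cH$. Fix $q:=2^{n+1}$. The weight of a labelling $a$ of $U$ and the total weight of the $2$-covers are
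\[
w(a):=\prod_{x\in U}q^{2-a(x)}
\qquad\text{and}\qquad
Z:=\sum_{a\text{ a $2$-cover}}w(a).
\]

For example, let $\cH=\{\{x,y\}\}$, and group the $2$-covers by the set of vertices with non-zero label. Each of the minimal transversals $\{x\}$ and $\{y\}$ carries one $2$-cover, of weight $q^2$. The non-minimal transversal $\{x,y\}$ carries four, of total weight $(q+1)^2$. Hence $Z\equiv 2\pmod{q+1}$. The same cancellation occurs in general.

\begin{lemma}\label{lem:covers}
$\#\mtr(\cH)=Z\bmod(q+1)$.
\end{lemma}

\begin{proof}
The labellings $a$ of $V$ correspond bijectively to the pairs $B\subseteq T\subseteq V$, through $T=\{x\mid a(x)\geq1\}$ and $B=\{x\mid a(x)=1\}$. A hyperedge $e$ has $a(e)\leq1$ exactly when $e\cap T$ is empty or is a single vertex belonging to $B$. So $a$ is a $2$-cover if and only if $T\in\tr(\cH)$ and $B\subseteq R(T)$. Since $w(a)=q^{2(n-\#T)+\#B}$, summing over $B$ gives
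\[
Z=\sum_{T\in\tr(\cH)}q^{2(n-\#T)}\,(q+1)^{\#R(T)}.
\]
Modulo $q+1$ we have $q^2\equiv1$, so the term of $T$ is $1$ if $T$ is minimal and $0$ otherwise. Finally, $\#\mtr(\cH)\leq2^n<q+1$.
\end{proof}

\section{Counting the minimal transversals of $\beta$-acyclic hypergraphs}\label{sec:count}

Let $M:=q^{2n+2}$ and $c:=q^2+q+1$. As $0\leq Z\leq3^nq^{2n}<M$, it suffices to compute $Z$ in the ring $\ZM$, whose elements have $O(n^2)$ bits. Because $M$ is a power of two, every odd element has an inverse, which Euclid's algorithm finds in polynomial time.

\subsection{Elimination of a nest point}

For $S\subseteq V$, an \emph{$S$-factor} is a map $f$ from the labellings of $S$ to $\ZM$ such that
\[
f(a)=1\quad\text{whenever}\quad a(S)\geq2.
\]
Only $\#S+1$ labellings of $S$ have $a(S)\leq1$, and we store $f$ as the table of its values on these. If $a$ labels a superset of $S$, then $f(a)$ stands for $f(a|_S)$. If $a$ labels $U\setminus\{x\}$, then $a_s$ denotes its extension that gives $x$ the label $s$.

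\begin{lemma}\label{lem:elim}
Let $x\in S_1\subseteq\dots\subseteq S_k\subseteq U\subseteq V$, and let $f_j$ be an $S_j$-factor for $1\leq j\leq k$. In time polynomial in $n$ and $k$, one can compute $(S_j\setminus\{x\})$-factors $g_j$ such that, for every labelling $a$ of $U\setminus\{x\}$,
\begin{equation}\label{eq:elim}
\sum_{s=0}^{2}q^{2-s}\prod_{j=1}^{k}f_j(a_s)=c\prod_{j=1}^{k}g_j(a).
\end{equation}
\end{lemma}

\begin{proof}
For $0\leq j\leq k$, put
\[
P_j(a):=\sum_{s=0}^{2}q^{2-s}\prod_{i=1}^{j}f_i(a_s).
\]
The term $s=2$ equals $1$, because $x\in S_i$ gives $a_2(S_i)\geq2$ for all $i$. The other two terms are even. So $P_j(a)$ is odd, and we may define
\[
g_j(a):=P_j(a)\,P_{j-1}(a)^{-1}\qquad(1\leq j\leq k).
\]
Since $P_0(a)=c$, the right side of~\eqref{eq:elim} telescopes to $P_k(a)$, which is the left side.

As $S_i\subseteq S_j$ for $i\leq j$, the value $g_j(a)$ depends only on the labels in $S_j\setminus\{x\}$. If these add up to at least $2$, then $f_j(a_s)=1$ for all $s$, so $P_j(a)=P_{j-1}(a)$ and $g_j(a)=1$. Hence $g_j$ is an $(S_j\setminus\{x\})$-factor. Its table has at most $n$ entries, and the formulas above give each of them with $O(k)$ look-ups and ring operations and one inversion.
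\end{proof}

\subsection{The algorithm}

The algorithm keeps a set $U$ of remaining vertices and, for each $e\in\cH$, an $(e\cap U)$-factor $f_e$. Distinct hyperedges keep separate factors even when their intersections with $U$ coincide.

\begin{framed}
\noindent\textbf{Algorithm} \textsf{CountByElimination}$(\cH)$, for $\cH$ $\beta$-acyclic
\begin{enumerate}
\item Set $U:=V$. For each $e\in\cH$, let $f_e$ be the $e$-factor whose table contains only zeros.
\item While $U\neq\emptyset$:
  \begin{enumerate}
  \item Find a nest point $x$ of $U$. List the hyperedges containing $x$ as $e_1,\dots,e_k$, with $e_1\cap U\subseteq\dots\subseteq e_k\cap U$.
  \item Apply Lemma~\ref{lem:elim} to $f_{e_1},\dots,f_{e_k}$, with $S_j:=e_j\cap U$. Replace each $f_{e_j}$ by $g_j$, and delete $x$ from $U$.
  \end{enumerate}
\item Each $f_e$ is now a single number. Return $\big((c^n\prod_{e\in\cH}f_e)\bmod M\big)\bmod(q+1)$.
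\end{enumerate}
\end{framed}

\begin{theorem}[Main Theorem]\label{thm:main}
For every $\beta$-acyclic hypergraph $\cH$, the algorithm returns $\#\mtr(\cH)$ in polynomial time.
\end{theorem}

\begin{proof}
Step~2(a) is always possible by Fact~\ref{fact:nest}. We claim that the loop maintains
\begin{equation}\label{eq:inv}
Z\equiv c^{\,n-\#U}\sum_{a\colon U\to\{0,1,2\}}w(a)\prod_{e\in\cH}f_e(a)\pmod M.
\end{equation}
After Step~1, the product is $1$ if $a$ is a $2$-cover and $0$ otherwise, so~\eqref{eq:inv} holds. In the round that deletes $x$, write the labellings of $U$ as $a_s$, where $a$ labels $U\setminus\{x\}$. We have $w(a_s)=q^{2-s}w(a)$, and the factors $f_e$ with $x\notin e$ do not depend on $s$. The sum in~\eqref{eq:inv} therefore equals
\[
\sum_{a\colon U\setminus\{x\}\to\{0,1,2\}}w(a)\Big(\prod_{e\not\ni x}f_e(a)\Big)\Big(\sum_{s=0}^{2}q^{2-s}\prod_{j=1}^{k}f_{e_j}(a_s)\Big).
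\]
By~\eqref{eq:elim}, the last bracket is $c\prod_j g_j(a)$, which proves the claim.

When $U=\emptyset$, \eqref{eq:inv} reads $Z\equiv c^n\prod_e f_e\pmod M$. Since $0\leq Z<M$, the output is $Z\bmod(q+1)$, and this is $\#\mtr(\cH)$ by Lemma~\ref{lem:covers}.

There are $n$ rounds. Each finds a nest point by testing the vertices of $U$ in turn, and applies Lemma~\ref{lem:elim} once, with $k\leq m$. All numbers have $O(n^2)$ bits, so the total number of bit operations is polynomial in $n$ and $m$.
\end{proof}

\section{Application to the counting of dominating sets}\label{sec:dom}

For a vertex $x$ of a graph $G$, let $N[x]$ consist of $x$ and its neighbours. A set of vertices is \emph{dominating} if it meets every $N[x]$. Following Farber~\cite{Farber83}, $G$ is \emph{strongly chordal} if its vertices can be listed as $x_1,\dots,x_n$ so that, for $i<j$ and $k<\ell$, the conditions $x_k,x_\ell\in N[x_i]$ and $x_k\in N[x_j]$ imply $x_\ell\in N[x_j]$. Farber proved that these are the chordal graphs with no induced sun, which is the description used in~\cite{BCK19}. The corollary follows as it does there.

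\begin{corollary}[Main Corollary]
Counting minimal dominating sets takes polynomial time on strongly chordal graphs.
\end{corollary}

\begin{proof}
Let $\cH:=\{N[x_1],\dots,N[x_n]\}$. If $i<j$ and $x_k\in N[x_i]\cap N[x_j]$, then $N[x_i]\cap\{x_k,\dots,x_n\}\subseteq N[x_j]$. So each $x_k$ is a nest point of $\{x_k,\dots,x_n\}$, and $\cH$ is $\beta$-acyclic. The members of $\mtr(\cH)$ are the minimal dominating sets, and Theorem~\ref{thm:main} counts them.
\end{proof}

\section{Conclusion}

The Main Theorem comes down to the binomial theorem and a telescoping product of odd numbers. The gain is in the proof, and we claim no better running time: our integers have $O(n^2)$ bits, against $O(n)$ in~\cite{BCK19}. Lemma~\ref{lem:covers} relies on the fact that supersets of transversals are transversals, so it does not answer the question in~\cite{BCK19} about minimal models of non-monotone $\beta$-acyclic formulas.

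\end{document}
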